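\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\tp}{\top}

\begin{document}

\title{Lossy gossip by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brouwer, Draisma and Frenk proved that the min-plus products of
$n \times n$ metric matrices form a polyhedral fan of dimension
$\binom{n}{2}$. Their proof places this fan inside the tropicalisation
of the orthogonal group and invokes the Bieri--Groves theorem. We give a
short, self-contained proof that needs no tropical or algebraic geometry:
the bound on the dimension comes from differentiating $gg^\tp=I$ and
taking one limit. The same computation sharpens their bound on the
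number of informative calls in ordinary gossip.
\end{abstract}

\maketitle

\section{Introduction and results}

Three islands $1,2,3$ are served by four ferry crossings a day. The
first and third crossings link $1$ with $2$, and the second and fourth
link $2$ with $3$. Crossing number $s$ can be taken in either direction,
at the fare $a_s$, and waiting on an island is free. Suppose that the
earliest and the latest crossing are the cheap ones, so that $a_1<a_3$
and $a_4<a_2$. Then the lowest price of a trip from $i$ to $j$ within
one day is the $(i,j)$-entry of
\[
\begin{bmatrix}
0 & a_1 & a_1+a_4\\
a_1 & 0 & a_4\\
a_2+a_3 & a_4 & 0
\end{bmatrix}.
\]
This table is not symmetric, and each of the four fares affects it.
Yet it has only three degrees of freedom, as many as a symmetric table,
because $a_2$ and $a_3$ enter only through their sum. This paper is about
the reason why, for $n$ islands and a timetable of any length, there are
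never more than $\binom{n}{2}$.

Such tables are products under {\em min-plus} multiplication, defined by
$(A \odot B)_{ij}:=\min_k (A_{ik}+B_{kj})$. For distinct
$k,l \in [n]:=\{1,\ldots,n\}$ and $a \in [0,\infty]$, let $C_{kl}(a)$ be
the $n \times n$ matrix whose diagonal entries are $0$, whose $(k,l)$-
and $(l,k)$-entries are $a$, and whose other entries are $\infty$. The
table above is
$C_{12}(a_1) \odot C_{23}(a_2) \odot C_{12}(a_3) \odot C_{23}(a_4)$, an
instance of a construction in \cite[Section 2]{BDF}. In that paper,
Brouwer, Draisma and Frenk read $C_{kl}(a)$ as a phone call with {\em
loss} $a$ between two of $n$ gossipers, and they name the monoid $G_n$
generated by these matrices the {\em lossy gossip monoid}. We adopt their
language.

Their main theorem relates $G_n$ to the cone $D_n$ of {\em metric}
matrices: the symmetric matrices $A \in \RR_{\geq 0}^{n \times n}$ with
zero diagonal and $A_{ik} \leq A_{ij}+A_{jk}$ for all $i,j,k$. Write
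\[
M_n:=\{A_1 \odot \cdots \odot A_k \mid k \geq 1,\
A_1,\ldots,A_k \in D_n\},
\]
and regard $[0,\infty]$ as a compact interval.

\begin{thm}[{\cite[Theorem 1.1]{BDF}}] \label{thm:main}
There is a finite polyhedral fan of dimension $\binom{n}{2}$ with support
$M_n$. The closure of $M_n$ in $[0,\infty]^{n \times n}$ is $G_n$.
\end{thm}

The hard part is the upper bound on the dimension. We derive it from the
following statement about {\em routes}, that is, chains of calls in
chronological order.

\begin{thm} \label{thm:rank}
Consider a sequence of $m$ calls among $n$ gossipers, whose losses are
positive real numbers with distinct subset sums. Whenever there is a
route from $i$ to $j$, let $p_{ij} \in \{0,1\}^m$ record the calls used
by the cheapest one. Then the vectors $p_{ij}$ span a subspace of $\RR^m$
of dimension at most $\binom{n}{2}$.
\end{thm}

The proof exhibits the vectors $\pm p_{ij}$ as the rows of a limit of
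rescaled Jacobian matrices, and $\binom{n}{2}$ appears as the dimension
of the space of skew-symmetric matrices. With the losses $2,4,8,\ldots$
the same proof gives a result on ordinary gossip, where everybody starts
with a private item and two callers exchange all the items they know.

\begin{thm} \label{thm:mutual}
Suppose that in each of $m$ successive calls somebody learns a new item.
Then at the end there are at least $m$ unordered pairs of gossipers who
know each other's items.
\end{thm}

This refines the bound $m \leq \binom{n}{2}$ of \cite[Theorem 1.4]{BDF},
which is proved there by a separate argument on chains of irreducible
varieties.

\medskip
The only earlier approach to Theorem~\ref{thm:main} that we know of is
that of \cite{BDF}; see also Frenk's thesis \cite{Frenk}, and
\cite{FJK,JF} for later work on the complexity and the identities of
gossip monoids. In \cite{BDF} each call is lifted to a plane rotation
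over the field of Puiseux series, with generic coefficients to prevent
cancellation. This puts $G_n$ inside the tropicalisation of the algebraic
group $\mathrm{O}_n$, and the Bieri--Groves theorem \cite{BG} then
supplies the dimension.

We owe to \cite{BDF} the idea of replacing calls by rotations, as well as
the two elementary lemmas of Section~\ref{sec:Prel}, which we prove in
full. Other ideas behind our argument are also known. That lowest-order
exponents bound the dimension of a parametrised variety from below is the
principle of \cite{Draisma}, where it is derived from tropical geometry.
Measuring that dimension by the rank of a Jacobian matrix is classical,
and so is the substitution $x=t^a$ with $t$ small; see \cite{Viro}. Our
contribution is to pass directly from the Jacobian matrix of a product of
real rotations to the cheapest routes. Valued fields, generic
coefficients, varieties, tropicalisations and the Bieri--Groves theorem
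then all drop out. Apart from calculus and linear algebra, we use only
that a linear image of a polyhedral cone is a polyhedral cone
\cite[Lecture 1]{Ziegler}.

Section~\ref{sec:Prel} sets up routes and settles the statement about the
closure. Section~\ref{sec:Proof} proves Theorem~\ref{thm:rank} and
completes the proof of Theorem~\ref{thm:main}. The remaining two sections
are not needed for this: Section~\ref{sec:Ordinary} proves
Theorem~\ref{thm:mutual}, and Section~\ref{sec:Open} poses a question.

\section{Preliminaries} \label{sec:Prel}

All statements are trivial for $n=1$, so let $n \geq 2$. A {\em schedule}
is a sequence $e_1,\ldots,e_m$ of two-element subsets of $[n]$, the {\em
calls}. It defines a map
\[
F:[0,\infty]^m \to G_n, \qquad
F(a):=C_{e_1}(a_1) \odot \cdots \odot C_{e_m}(a_m),
\]
which is continuous because addition and minimum are continuous on
$[0,\infty]$.

A {\em route} from $i$ to $j$ is a sequence $i=v_0,v_1,\ldots,v_m=j$ in
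$[n]$ such that for each $s$ either $v_{s-1}=v_s$ or
$\{v_{s-1},v_s\}=e_s$. In the second case the route {\em uses} call $s$.
A route starting at $i$ is determined by the calls that it uses, so we
identify it with their incidence vector $p \in \{0,1\}^m$. Let
$P_{ij} \subseteq \{0,1\}^m$ be the set of routes from $i$ to $j$. For
$a \in \RR_{\geq 0}^m$, the finite terms in the expansion of the min-plus
product correspond to routes, so that
\begin{equation} \label{eq:min}
F(a)_{ij}=\min_{p \in P_{ij}} p \cdot a,
\end{equation}
where $\min \emptyset=\infty$. We call $p \cdot a$ the {\em cost} of $p$.

\begin{lm} \label{lm:short}
Every element of $G_n$ equals $F(a)$ for some schedule of length
$m \leq n^3$ and some $a \in \RR_{\geq 0}^m$.
\end{lm}

\begin{proof}
Write the element as $F(a)$ for some schedule. Since $C_{kl}(\infty)$ is
the identity of $G_n$, we may assume that all losses are finite. From
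each non-empty $P_{ij}$ choose, among the cheapest routes, one that uses
the fewest calls. It never returns to a gossiper that it has left, since
it could have waited there instead. So it uses fewer than $n$ calls. Now
delete all calls that no chosen route uses. At most $n^3$ calls remain,
the chosen routes survive, and no new routes arise. By \eqref{eq:min} the
product is unchanged.
\end{proof}

\begin{lm} \label{lm:closure}
We have $M_n=G_n \cap \RR^{n \times n}$, and the closure of $M_n$ in
$[0,\infty]^{n \times n}$ is $G_n$.
\end{lm}

\begin{proof}
Given $A \in D_n$, let each pair $\{k,l\}$ call once, with loss $A_{kl}$.
There is a route of cost $A_{ij}$ from $i$ to $j$, and by the triangle
inequality there is no cheaper one. Hence $A \in G_n$, and it follows
that $M_n \subseteq G_n \cap \RR^{n \times n}$.

Next, write any $A \in G_n$ as a non-empty product of generators. Take a
positive real number $b$ exceeding all their finite entries, and replace
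every $\infty$ in every factor by $b$. The factors become metric, as each
triangle now has two sides equal to $b$ and a third that is at most $b$.
So their product $B$ lies in $M_n$. In the expansion of the product, the
finite terms have not changed and the infinite ones have become at least
$b$. Therefore
\[ \min(A_{ij},b) \leq B_{ij} \leq A_{ij}. \]
Thus $B \to A$ as $b \to \infty$, and if $A$ has finite entries, then
$B=A$ for large $b$. This proves the first claim, and shows that $M_n$ is
dense in $G_n$. Finally, $G_n$ is closed: by Lemma~\ref{lm:short} it is
the union of finitely many compact sets $F([0,\infty]^m)$.
\end{proof}

\section{Differentiating rotations} \label{sec:Proof}

Routes also index the terms in an ordinary product of rotations. Fix a
schedule $e_1,\ldots,e_m$. For $x \in \RR^m$ let $R_s(x_s)$ be the
$n \times n$ identity matrix $I$ with its $e_s \times e_s$ block replaced
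by
\[
\begin{bmatrix} \cos x_s & \sin x_s \\ -\sin x_s & \cos x_s
\end{bmatrix},
\]
and put $g(x):=R_1(x_1) \cdots R_m(x_m)$. Write $\partial_s$ for
$\partial/\partial x_s$. Let $J(x)$ be the matrix with entries
$\partial_s g_{ij}(x)$, with a column for each call $s$ and a row for
each pair $(i,j)$ such that $P_{ij} \neq \emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Differentiating $gg^\tp=I$ shows that $S_s:=(\partial_s g)g^\tp$ is
skew-symmetric. So for each $x$ the $m$ matrices $\partial_s g=S_s g$ lie
in the $\binom{n}{2}$-dimensional space $\{Sg \mid S^\tp=-S\}$. Hence
\begin{equation} \label{eq:rank}
\operatorname{rank} J(x) \leq \binom{n}{2}.
\end{equation}

Now fix a row $(i,j)$ and multiply out $g_{ij}$. There is one term for
each route from $i$ to $j$. Its $s$-th factor is $\pm \sin x_s$ if the
route uses call $s$, and $\cos x_s$ or $1$ if it does not. With
$x^p:=x_1^{p_1} \cdots x_m^{p_m}$ we therefore have
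\[
g_{ij}=\sum_{p \in P_{ij}} x^p u_p,
\qquad \text{and so} \qquad
x_s\,\partial_s g_{ij}
=\sum_{p \in P_{ij}} x^p\,(p_s u_p+x_s\,\partial_s u_p).
\]
Here $u_p$ is a product of factors $\pm (\sin x_r)/x_r$ and $\cos x_r$,
and thus a smooth function on $\RR^m$ with $u_p(0)=\pm 1$.

Let $a$ be the vector of losses, evaluate at
$x=(t^{a_1},\ldots,t^{a_m})$, and let $t \downarrow 0$. Then $x \to 0$,
so the expression in parentheses tends to $p_s u_p(0)$. Moreover,
$x^p=t^{p \cdot a}$, and $p \cdot a>p_{ij} \cdot a$ for every
$p \in P_{ij}$ other than $p_{ij}$. Consequently,
\[
t^{-p_{ij} \cdot a}\; t^{a_s}\; \partial_s g_{ij}(x)
\ \longrightarrow\ u_{p_{ij}}(0)\,(p_{ij})_s .
\]
The left-hand sides are the entries of $J(x)$ after a rescaling of its
rows and columns. By \eqref{eq:rank}, all minors of order
$\binom{n}{2}+1$ of this rescaled matrix vanish. Hence so do those of its
limit, whose rows are the vectors $\pm p_{ij}$.
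\end{proof}

\begin{ex}
The ferry timetable has three routes from $1$ to $3$, and
\[
g_{13}=\sin x_1 \sin x_2 \cos x_4
+\sin x_1 \cos x_2 \cos x_3 \sin x_4
+\cos x_1 \sin x_3 \sin x_4.
\]
The three terms behave like $t^{a_1+a_2}$, $t^{a_1+a_4}$ and
$t^{a_3+a_4}$. The middle one dominates, and row $(1,3)$ of the rescaled
matrix tends to $p_{13}=(1,0,0,1)$. \hfill $\diamondsuit$
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The closure of $M_n$ was found in Lemma~\ref{lm:closure}. By that lemma
and Lemma~\ref{lm:short}, $M_n$ is the union of the sets
$F(\RR_{\geq 0}^m)$ over the finitely many schedules of length
$m \leq n^3$ for which all $P_{ij}$ are non-empty. Fix such a schedule.
The hyperplanes $p \cdot a=q \cdot a$, for distinct $p,q \in \{0,1\}^m$,
cut $\RR_{\geq 0}^m$ into finitely many closed $m$-dimensional polyhedral
cones. In the interior of such a cone $K$ the losses are positive with
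distinct subset sums, and the cheapest routes $p_{ij}$ do not depend on
$a$. By \eqref{eq:min} and continuity, $F$ agrees on all of $K$ with the
linear map $a \mapsto (p_{ij} \cdot a)_{ij}$. So $F(K)$ is a polyhedral
cone, and by Theorem~\ref{thm:rank} its dimension is at most
$\binom{n}{2}$.

Thus $M_n$ is a finite union of polyhedral cones of dimension at most
$\binom{n}{2}$. Write each of them as a finite intersection of
half-spaces. All the bounding hyperplanes together divide
$\RR^{n \times n}$ into a finite fan, and each of our cones is a union of
cones of that fan. The cones of the fan that lie in $M_n$ therefore form
a fan with support $M_n$. Its dimension is exactly $\binom{n}{2}$,
because $D_n \subseteq M_n$ contains every symmetric matrix with zero
diagonal and all other entries in $[1,2]$.
\end{proof}

\section{Ordinary gossip} \label{sec:Ordinary}

In ordinary gossip, $j$ knows the item of $i$ after $s$ calls precisely
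when some route from $i$ to $j$ uses no call later than $s$. We keep the
notation of Section~\ref{sec:Proof}.

\begin{proof}[Proof of Theorem~\ref{thm:mutual}]
Let $\mu$ be the number of pairs who end up knowing each other's items.
For a real $n \times n$ matrix $h$, let $V(h)$ be the space of
skew-symmetric matrices $S$ with $(Sh)_{ij}=0$ whenever
$P_{ij}=\emptyset$. Then $\dim V(I)=\mu$. A small perturbation cannot
lower the rank of a linear system, so $\dim V(h) \leq \mu$ for $h$ near
$I$. If $P_{ij}=\emptyset$, then $g_{ij}$ vanishes identically, and hence
so does $\partial_s g_{ij}=(S_s g)_{ij}$. Thus all $S_s$ lie in $V(g)$.
As $g(0)=I$, we may replace $\binom{n}{2}$ by $\mu$ in \eqref{eq:rank}
for $x$ near $0$. The same limit as before shows that the $p_{ij}$ span a
space of dimension at most $\mu$.

Apply this with $a_s=2^s$, so that each call costs more than all earlier
calls together. If $j$ learns the item of $i$ in call $s$, then the last
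call used by $p_{ij}$ is call $s$. For each $s$ there is such a pair
$(i,j)$, and the resulting $m$ vectors are linearly independent. Hence
$m \leq \mu$.
\end{proof}

\section{An open question} \label{sec:Open}

Our proof is elementary, but it does not give the combinatorial
description of the fan that is requested in \cite[Section 9]{BDF}.
Theorem~\ref{thm:mutual} offers a smaller test case for combinatorial
methods.

\begin{que}
In the situation of Theorem~\ref{thm:mutual}, is there a combinatorial
rule that assigns to the $m$ calls distinct pairs of gossipers who know
each other's items?
\end{que}

One cannot simply assign to each call a pair that it creates. In the
schedule $23,34,12,23,34$ somebody learns something in every call, but
the five pairs other than $\{1,4\}$ know each other's items after the
fourth call, and the fifth call adds no pair.

\end{document}
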